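\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\bT}{\mathbf T}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}

\begin{document}
\title[Coifman-Fefferman and Fefferman-Stein inequalities]
{On the equivalence of the Coifman-Fefferman and Fefferman-Stein inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every Banach function space, the Fefferman-Stein inequality is equivalent to a cancellative form of the Coifman-Fefferman inequality for any one non-degenerate singular integral. For the Riesz transforms the equivalence comes from a pointwise decomposition. The usual Coifman-Fefferman inequality, in contrast, depends on the operator: we determine all implications among finitely many such inequalities for homogeneous singular integrals and their maximal truncations.
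\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be the Hardy-Littlewood maximal operator, $f^{\#}$ the sharp maximal function, and $T$ a singular integral operator on $\R^n$. The inequality
\begin{equation}\label{CF}
\|Tf\|_X\le C\|Mf\|_X
\end{equation}
goes back to R. Coifman and C. Fefferman \cite{CF}, and the inequality
\begin{equation}\label{FS}
\|Mf\|_X\le C\|f^{\#}\|_X
\end{equation}
to C. Fefferman and E. Stein \cite{FS}. Both are classical for $X=L^p(w)$ with $w\in A_\infty$, and they were extended to $w\in C_{p+\e}$ in \cite{S,Y}. Recently A. Lerner and S. Ombrosi \cite{LO} proved that, for $1<p<\infty$, each of them is characterized by Muckenhoupt's $C_p$ condition. Thus they are equivalent on $L^p(w)$.

The case of a general Banach function space (BFS) $X$ was studied by Lerner \cite{L}. Assuming that $(1+|x|^n)^{-1}\in X$ and that
\begin{equation}\label{cond}
\|MMf\|_X\le C\|Mf\|_X,
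\end{equation}
he proved that \eqref{FS} holds if and only if \eqref{CF} holds for all the maximal Riesz transforms $R_1^\star,\dots,R_n^\star$. He left open whether \eqref{cond} is needed, whether the maximal truncations are needed, and whether other operators can take the place of the Riesz transforms. We answer these questions.

Fix a smooth function $\f$ supported in the unit ball with $\int\f=1$. Put $\f_t=t^{-n}\f(\cdot/t)$ and $M_\f f=\sup_{t>0}|\f_t*f|$. Since $|f|\le M_\f f\le CMf$ a.e.,
\begin{equation}\label{between}
Mf\le MM_\f f\le CMMf.
\end{equation}
Our first result is an equivalence that needs neither of the assumptions of \cite{L}. The definitions are given in Sections 2 and 3.

\begin{theorem}\label{mr}
Let $X$ be a BFS or, more generally, a quasi-BFS which is $\alpha$-convex for some $\alpha>0$. Let $T$ be a non-degenerate Calder\'on-Zygmund operator. The following are equivalent.
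\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The Fefferman-Stein inequality \eqref{FS} holds.
\item $\|Tf\|_X\le C\|MM_\f f\|_X$.
\item $\|Sf\|_X+\|S^\star f\|_X\le C_S\|MM_\f f\|_X$ for every Calder\'on-Zygmund operator $S$.
\end{enumerate}
\end{theorem}

By \eqref{between}, inequality \eqref{CF} for $T$ or for $T^\star$ implies (ii), and hence \eqref{FS}. Under \eqref{cond} the norms of $Mf$ and $MM_\f f$ are comparable, so Theorem \ref{mr} contains the theorem of \cite{L}.

For the system of Riesz transforms the equivalence does not depend on norms at all.

\begin{theorem}\label{pw}
Every $f\in L^2(\R^n)$ can be written as $f=h_0+\sum_{j=1}^nR_jh_j$, with $h_j\in L^2(\R^n)$, in such a way that almost everywhere
$$C^{-1}f^{\#}\le Mh_0+\sum_{j=1}^nMM_\f h_j\le Cf^{\#},\qquad C=C(n,\f).$$
\end{theorem}

This is a pointwise form of the decomposition $BMO=L^\infty+\sum_jR_jL^\infty$ of \cite{FS} (see also \cite{U}). It removes the convexity assumption and allows two different spaces, as in weak type and two-weight estimates.

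\begin{corollary}\label{two}
Let $X$ and $Y$ be arbitrary quasi-BFS with $\|\cdot\|_Y\le\|\cdot\|_X$. Then $\|Mf\|_Y\le C\|f^{\#}\|_X$ if and only if $\|R_jf\|_Y\le C'\|MM_\f f\|_X$ for $j=1,\dots,n$.
\end{corollary}

One would like to replace $MM_\f$ by $M$ in Theorem \ref{mr}, or at least to know that the validity of \eqref{CF} does not depend on the non-degenerate operator chosen. Both statements are false. Let $L^1_0$ be the space of real integrable functions on $S^{n-1}$ with mean zero. For a Lipschitz function $\Omega\in L^1_0$, let $T_\Omega$ be the principal value convolution with $\Omega(y/|y|)|y|^{-n}$. Given $X$, the functions $\Omega$ for which $T_\Omega$ satisfies \eqref{CF} form a linear space, and those for which $T_\Omega^\star$ does form a subspace of it. Every pair of closed subspaces is realized in this way.

\begin{theorem}\label{real}
Let $W^\star\subset W$ be closed subspaces of $L^1_0$, and let $1\le p<q<\infty$. There are weights $u\ge0$ and $v\in A_\infty$ such that $X=L^p(u)\cap L^q(v)$ is a BFS containing $(1+|x|^n)^{-1}$, inequality \eqref{FS} holds on $X$, and for every Lipschitz $\Omega\in L^1_0$,
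\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $T_\Omega$ satisfies \eqref{CF} if and only if $\Omega\in W$;
\item $T_\Omega^\star$ satisfies \eqref{CF} if and only if $\Omega\in W^\star$.
\end{enumerate}
\end{theorem}

Consequently, \eqref{CF} for $T_{\Omega_1},\dots,T_{\Omega_m},T^\star_{\Theta_1},\dots,T^\star_{\Theta_l}$ implies \eqref{CF} for $T_\Omega$ on every BFS if and only if $\Omega$ is in the span of all the $\Omega_i$ and $\Theta_i$. It implies \eqref{CF} for $T_\Omega^\star$ on every BFS if and only if $\Omega$ is in the span of the $\Theta_i$. For example, \eqref{CF} may hold for the Hilbert transform $H$ and fail for $H^\star$. It may hold for $R_1^\star,\dots,R^\star_{n-1}$ and fail for $R_n$. Taking $W=\{0\}$, we see that \eqref{cond} cannot simply be deleted from the theorem of \cite{L}. The restriction $p<q$ is essential: if $p=q>1$, then $X=L^p(u+v)$, and by \cite{LO} inequality \eqref{FS} implies \eqref{CF} for all these operators.

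We indicate the ideas of the proofs. Like its prototype in \cite{FS}, Theorem \ref{pw} rests on the Hahn-Banach theorem and the subharmonicity theorem of Stein and Weiss; the latter is also the tool in the related arguments of D. Rutsky \cite{R} and of \cite{L}. The new ingredient is a bound for maximal operators with exponent less than one in suitable dual norms. To prove Theorem \ref{mr}, we test (ii) on random sums of atoms placed in $L$ disjoint layers. This gains a factor $\sqrt L$ and permits an absorption. The space in Theorem \ref{real} is built on triadic Cantor sets, reminiscent of the weights of M. Reguera and C. Thiele \cite{RT}. A supermartingale argument shows that, in most generations, an arbitrary function acts like a multiple of the characteristic function of the generating pattern.

Sections 2 and 3 contain lemmas on maximal and Calder\'on-Zygmund operators. Theorem \ref{pw} and Corollary \ref{two} are proved in Section 4, Theorem \ref{mr} in Section 5, and Theorem \ref{real} in Section 6.

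\section{Function spaces and maximal operators}
All functions are real-valued. A cube $Q$ has sides parallel to the axes, center $x_Q$ and side length $\ell(Q)$, and $aQ$ is its concentric dilate. We write $f_E=|E|^{-1}\int_Ef$, so that $Mf(x)=\sup_{Q\ni x}|f|_Q$ and $f^{\#}(x)=\sup_{Q\ni x}|f-f_Q|_Q$. The constants implicit in $\lesssim$ may depend on $n$, $\f$, and on the operator, space and exponents that have been fixed.

\begin{definition}
A quasi-BFS $X$ is given by a quasi-norm $\|\cdot\|_X$ on measurable functions, with values in $[0,\infty]$, such that $|f|\le|g|$ a.e. implies $\|f\|_X\le\|g\|_X$, and $0\le f_m\uparrow f$ a.e. implies $\|f_m\|_X\uparrow\|f\|_X$ (the Fatou property). It is $\alpha$-convex if, for finite sums,
$$\Big\|\Big(\sum|f_i|^\alpha\Big)^{1/\alpha}\Big\|_X\le C\Big(\sum\|f_i\|_X^\alpha\Big)^{1/\alpha}.$$
It is a BFS if $\|\cdot\|_X$ is a norm and, for every bounded set $E$, we have $\chi_E\in X$ and $\int_E|f|\le c_E\|f\|_X$.
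\end{definition}

Inequalities for singular integrals are understood for $f\in L^2$. Inequality \eqref{FS} is understood for $f\in S_0$, the class of locally integrable functions with $|\{|f|>t\}|<\infty$ for all $t>0$. The next two lemmas are of a familiar type; cf. \cite{JT,L2}.

\begin{lemma}\label{trunc}
Let $X,Y$ be quasi-BFS. If $\|Mf\|_Y\lesssim\|f^{\#}\|_X$ for all bounded compactly supported $f\ge0$, then the same is true for all $f\in S_0$.
\end{lemma}

\begin{proof}
Let $f\in S_0$ and $g=\min((|f|-1/m)_+,m)$. Then $g^{\#}\le2f^{\#}$, and $E=\{g\ne0\}$ has finite measure. Take $t$ with $t^n\ge2|E|$ and put $\eta(y)=\min(1,(2-|y|/t)_+)$.

Let $x\in Q$. If $\ell(Q)\ge t$, then $g$ vanishes on half of $Q$, so $(g\eta)_Q\le g_Q\le2g^{\#}(x)$. If $\ell(Q)<t$, doubling $Q$ until its side reaches $t$ gives $g_Q\lesssim\log(2t/\ell(Q))\,g^{\#}(x)$. Also, on $Q$,
$$|g\eta-g_Q\eta(x)|\le|g-g_Q|+\sqrt n\,g_Q\,\ell(Q)/t.$$
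Hence $(g\eta)^{\#}\lesssim f^{\#}$. Apply the hypothesis to $g\eta$, let $t\to\infty$ and then $m\to\infty$, and use the Fatou property.
\end{proof}

For $0<\la<1$ let $m_\la f(x)=\sup_{Q\ni x}(f\chi_Q)^*(\la|Q|)$, where $*$ denotes the non-increasing rearrangement. Then
\begin{equation}\label{lev}
\{m_\la f>t\}=\{M\chi_{\{|f|>t\}}>\la\},
\end{equation}
and the weak type of $M$ gives $\|m_\la f\|_{L^1}\le C_n\la^{-1}\|f\|_{L^1}$.

\begin{lemma}\label{med}
If $0\le f\in L^1$, then
$$Mf\le m_{1/2}f+2f^{\#},\quad M(m_\la f)\le Mf+\frac{C_n}{\la}f^{\#},\quad(m_{1/2}f)^{\#}\le C_nf^{\#}.$$
\end{lemma}

\begin{proof}
Fix a cube $R\ni x$ and put $A=\sup_{Q\supset R}f_Q\le Mf(x)$. By Chebyshev's inequality on the cubes $Q\supset R$,
\begin{equation}\label{low}
m_{1/2}f\ge A-2f^{\#}(x)\quad\text{on }R.
\end{equation}
Let $y\in R\cap Q$. If $\ell(Q)\ge\ell(R)$, then $R\subset3Q$ and $(f\chi_Q)^*(\la|Q|)\le f_{3Q}+3^n\la^{-1}f^{\#}(x)$. Otherwise $Q\subset3R$ and
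$$(f\chi_Q)^*(\la|Q|)\le f_{3R}+m_\la\big((f-f_{3R})\chi_{3R}\big)(y).$$
Therefore $(m_\la f)_R\le A+C_n\la^{-1}f^{\#}(x)$. This gives the second estimate, \eqref{low} gives the first, and the two bounds together give the third.
\end{proof}

\begin{lemma}\label{sum}
Let $h=\sum b_i$ be a finite sum, where $b_i$ is supported in a cube $Q_i$ and $|b_i|\le a_i$. Suppose that $A\ge1$ and $g\ge0$ satisfy
\begin{equation}\label{car}
\sum_{a_i\le t}|b_i|\le At\quad\text{and}\quad\sum_{Q_i\subset R}a_i|Q_i|\le\int_Rg
\end{equation}
for all $t>0$ and all cubes $R$. Then $Mh\lesssim A\,Mg$. If $\int b_i=0$ for all $i$, then also $MM_\f h\lesssim A\,Mg$.
\end{lemma}

\begin{proof}
Fix a cube $R\ni x$. Among the cubes $Q_i$ meeting $3R$, call $Q_i$ large if $\ell(Q_i)>\ell(R)$ and small otherwise. For a large cube, $x\in5Q_i$ and $a_i\le g_{Q_i}\le5^nMg(x)$. Thus the sum of the corresponding $|b_i|$ is at most $5^nA\,Mg(x)$. The small cubes lie in $5R$, so
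$$\sum_{\text{small}}a_i|Q_i|\le5^n|R|Mg(x).$$
This proves the first claim.

Let $y\in R$. For $t>\ell(R)$ we have $|\f_t*h(y)|\lesssim Mh(x)$, and for $t\le\ell(R)$ only the values of $h$ on $3R$ matter. Hence
$$M_\f h(y)\lesssim A\,Mg(x)+\sum_{\text{small}}M_\f b_i(y).$$
If $\int b_i=0$, then $b_i$ is a multiple of an $H^1$ atom and $\|M_\f b_i\|_{L^1}\lesssim a_i|Q_i|$. Averaging over $R$ proves the second claim.
\end{proof}

\section{Calder\'on-Zygmund operators}
\begin{definition}
A Calder\'on-Zygmund operator is a bounded linear operator $T$ on $L^2$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ off the support of $f$, where $|K(x,y)|\le C|x-y|^{-n}$ and
$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|^n}$$
for $|x-y|>2|x-x'|$. Here $\omega$ is increasing, subadditive, and $\int_0^1\omega(t)\frac{dt}t<\infty$. We call $T$ non-degenerate if there is $c_0>0$ such that, for all $x$ and $r>0$, some $y$ satisfies $|x-y|\ge r$ and $|K(x,y)|\ge c_0r^{-n}$.
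\end{definition}

Up to the order of the variables, this notion of non-degeneracy is that of T. Hyt\"onen \cite{H}. Every $T_\Omega$ with $\Omega\neq0$ is non-degenerate.

Let $T_\e f(x)=\int_{|x-y|>\e}K(x,y)f(y)\,dy$ and $T^\star f=\sup_{\e>0}|T_\e f|$. We use the standard facts that $T$ and $T^\star$ are bounded on $L^s$, $1<s<\infty$, that $T$ maps $H^1$ to $L^1$, and that a.e.
\begin{equation}\label{cot}
|Tf|\le T^\star f+CMf,\qquad T^\star f\lesssim M(Tf)+Mf;
\end{equation}
see, e.g., \cite{St}. We also use the estimate \cite[(3.2)]{L}
\begin{equation}\label{far}
\|T^\star(f\chi_{\R^n\setminus3Q})\|_{L^\infty(Q)}\lesssim\inf_Q\,(T^\star f+Mf).
\end{equation}

The next lemma is a localization of the $H^1\to L^1$ bound. Related cancellative estimates appear in \cite{CLR}.

\begin{lemma}\label{up}
For every Calder\'on-Zygmund operator $T$ and every $f\in L^2$, we have $(Tf)^{\#}\lesssim MM_\f f$.
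\end{lemma}

\begin{proof}
Let $x\in Q$, $\ell=\ell(Q)$ and $B=B(x_Q,2\sqrt n\,\ell)$. Take a smooth $\eta$ with $\chi_B\le\eta\le\chi_{2B}$ and $|\nabla\eta|\lesssim1/\ell$. Write
$$f=a+c\eta+f(1-\eta),\qquad c=\frac{\int f\eta}{\int\eta},\quad a=(f-c)\eta.$$
Then $\int a=0$ and $|c|+|Q|^{-1}\|a\|_{L^1}\lesssim Mf(x)$. By the $L^2$ bound, $|T(c\eta)|_Q\lesssim Mf(x)$. By the smoothness of $K$, the oscillation of $T(f(1-\eta))$ on $Q$ is $\lesssim Mf(x)$.

It remains to estimate $\|a\|_{H^1}\approx\|M_\f a\|_{L^1}$. Off $4B$ we have $M_\f a(y)\lesssim\ell\|a\|_{L^1}|y-x_Q|^{-n-1}$. For $t\ge\ell$ we have $|\f_t*a|\lesssim Mf(x)$. For $t<\ell$, comparing $\f_t*(f\eta)$ with $\eta\,(\f_t*f)$ gives
$$|\f_t*a(y)|\lesssim|c|+M_\f f(y)+\frac1\ell\int_{|y-z|<\ell}\frac{|f(z)|}{|y-z|^{n-1}}\,dz.$$
Integrating and using \eqref{between}, we obtain $\|Ta\|_{L^1}\lesssim\|M_\f a\|_{L^1}\lesssim|Q|\,MM_\f f(x)$.
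\end{proof}

\begin{lemma}\label{test}
Let $T$ be non-degenerate. There are $\kappa\ge1$ and $c>0$ with the following property. For every cube $P$ and every set $Z$ with $|Z\cap\kappa P|\le|P|/2$, there is a function $b$ vanishing outside $\kappa P\setminus Z$ such that $|b|\le2$, $\int b=0$, and $|Tb|\ge c$ on $P$.
\end{lemma}

\begin{proof}
Let $r=A\ell(P)$, and choose $y$ with $|x_P-y|\ge r$ and $|K(x_P,y)|\ge c_0r^{-n}$. The size condition gives $|x_P-y|\lesssim r$. Let $P_1$ be the translate of $P$ centered at $y$. If $A$ is a large constant, then $|K-K(x_P,y)|\le c_0r^{-n}/4$ on $P\times P_1$. Let $P_2$ be a translate of $P$ at distance $A'r$ from $P$, where the constant $A'$ is so large that $P_1\cap P_2=\emptyset$ and $|K|\le c_0r^{-n}/4$ on $P\times P_2$. Choose $\kappa$, independent of $P$, with $P_1\cup P_2\subset\kappa P$. Then
$$b=\frac{|P|}{|P_1\setminus Z|}\chi_{P_1\setminus Z}-\frac{|P|}{|P_2\setminus Z|}\chi_{P_2\setminus Z}$$
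has the required properties with $c=c_0A^{-n}/2$.
\end{proof}

\begin{lemma}\label{avg}
Let $P_i$ be finitely many disjoint cubes of side $d$, each at distance at least $4\sqrt n\,d$ from $x$. Then
$$T^\star\Big(\sum_i(f-f_{P_i})\chi_{P_i}\Big)(x)\lesssim Mf(x),$$
with a constant depending only on $n$ and the bounds for the kernel.
\end{lemma}

\begin{proof}
Fix $\e>0$. The cubes meeting the sphere $|y-x|=\e$ lie in $\{\e/2\le|y-x|\le2\e\}$, so they contribute $\lesssim Mf(x)$. A cube $P_i$ lying outside this sphere contributes at most
$$\int_{P_i}\omega\Big(\frac{\sqrt n\,d}{|x-y|}\Big)\frac{|f(y)|}{|x-y|^n}\,dy.$$
By the Dini condition, the sum of these integrals is $\lesssim Mf(x)$.
\end{proof}

\section{A pointwise Fefferman-Stein decomposition}
Put $\delta=\frac n{n+1}$ and
$$M_\delta\psi=M(|\psi|^\delta)^{1/\delta},\qquad\psi^{\#}_\delta(x)=\sup_{Q\ni x}\inf_{c\in\R}\big((|\psi-c|^\delta)_Q\big)^{1/\delta}.$$
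Given $0\le w\in L^2$, define the symmetric convex sets
$$\cB_0=\{h\in L^2:Mh\le w\text{ a.e.}\},\quad\cB_1=\{h\in L^2:MM_\f h\le w\text{ a.e.}\},$$
and the seminorms
$$\|\psi\|_{(0)}=\sup_{h\in\cB_0}\int|h\psi|=\sup_{h\in\cB_0}\int h\psi,\qquad\|\psi\|_{(1)}=\sup_{h\in\cB_1}\int h\psi.$$

\begin{lemma}\label{dual}
For $\psi\in L^2$, with constants independent of $w$,
$$\|M_\delta\psi\|_{(0)}\lesssim\|\psi\|_{(0)}\quad\text{and}\quad\|\psi^{\#}_\delta\|_{(0)}\lesssim\|\psi\|_{(1)}.$$
\end{lemma}

\begin{proof}
We prove the two estimates together. Let $\Delta(Q)=(|\psi|^\delta)_Q$ in the first case and $\Delta(Q)=\inf_c(|\psi-c|^\delta)_Q$ in the second. In both cases
\begin{equation}\label{sup}
\sum_i|Q_i|\Delta(Q_i)\le|Q|\Delta(Q)\quad\text{for disjoint cubes }Q_i\subset Q.
\end{equation}
Fix $0\le g\in\cB_0$. Every cube lies in a cube of comparable size from one of $3^n$ dyadic lattices \cite{LN}. Hence, by monotone convergence, it suffices to estimate
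$$I=\int g\,\max_{Q\in\mathcal F}\Delta(Q)^{1/\delta}\chi_Q,$$
where $\mathcal F$ is a finite family of cubes from one lattice with $\Delta(Q)>0$.

Define a stopping family $\mathcal S$ as follows. It contains the maximal cubes of $\mathcal F$, and the children of $Q\in\mathcal S$ are the maximal $Q'\in\mathcal F$ with $Q'\subset Q$ and $\Delta(Q')>2\Delta(Q)$. Let $E_Q^i$ be $Q$ with its descendants of the $i$th generation removed, and let $E_Q^0=\emptyset$. By \eqref{sup}, $|Q\setminus E_Q^i|\le2^{-i}|Q|$. For fixed $i$, each point belongs to at most $i$ of the sets $E_Q^i$. With $a_Q=|Q|^{-1}\int_{E_Q^1}g$, we have
$$I\le2^{1/\delta}\sum_{Q\in\mathcal S}a_Q|Q|\Delta(Q)^{1/\delta},\qquad\sum_{Q\in\mathcal S,\,Q\subset R}a_Q|Q|\le\int_Rg.$$

Let $c_Q=0$ in the first case and $c_Q=\psi_{E_Q^1}$ in the second. H\"older's inequality on the sets $E_Q^i\setminus E_Q^{i-1}$ gives
$$\Delta(Q)\le\sum_{i\ge1}2^{(1-i)(1-\delta)}\Big(\frac1{|Q|}\int_{E_Q^i}|\psi-c_Q|\Big)^\delta.$$
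So, by Jensen's inequality,
$$|Q|\Delta(Q)^{1/\delta}\lesssim\sum_{i\ge1}2^{-i(1-\delta)}\int_{E_Q^i}|\psi-c_Q|.$$
Write $E=E_Q^i$. In the first case the last integral equals $\int\theta_Q^i\psi$ with $\theta_Q^i=\chi_E\operatorname{sgn}\psi$. In the second case, since $|E|\le2|E_Q^1|$, it is at most
$$3\int_E|\psi-\psi_E|=6\int\theta_Q^i\psi,$$
where $\theta_Q^i=\frac12(\sigma-\sigma_E)\chi_E$ and $\sigma=\operatorname{sgn}(\psi-\psi_E)$. In both cases $|\theta_Q^i|\le\chi_{E_Q^i}$, and in the second $\int\theta_Q^i=0$. Thus
$$I\lesssim\sum_{i\ge1}2^{-i(1-\delta)}\int h_i\psi,\qquad h_i=\sum_{Q\in\mathcal S}a_Q\theta_Q^i.$$
By Lemma \ref{sum} with $A=i$, we have $h_i\in Ci\,\cB_0$ in the first case and $h_i\in Ci\,\cB_1$ in the second. Summing over $i$ completes the proof.
\end{proof}

Let $P_t$ be the Poisson kernel, and let $\psi^+(x)=\sup_{|y-x|<t}|P_t*\psi(y)|$. Denote by $\mathcal D$ the class of Schwartz functions whose Fourier transform vanishes near the origin. It is dense in $L^2$.

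\begin{lemma}\label{sub}
If $\psi\in\mathcal D$, then $\psi^+\lesssim M_\delta\psi+\sum_{j=1}^n(R_j\psi)^{\#}_\delta$.
\end{lemma}

\begin{proof}
For any constants $c_j$, the vector
$$F=(P_t*\psi,\ P_t*R_1\psi-c_1,\dots,P_t*R_n\psi-c_n)$$
is a system of conjugate harmonic functions, bounded and continuous in the closed upper half-space. Since $\delta>\frac{n-1}n$, the function $|F|^\delta$ is subharmonic \cite{SW}, and so it is majorized by the Poisson integral of its boundary values.

Let $|y-x|<t$, and let $Q_i$ be the cube with center $x$ and side $2^it$. Since $P_t(y-\cdot)\lesssim\sum_{i\ge0}2^{-i}|Q_i|^{-1}\chi_{Q_i}$,
$$|P_t*\psi(y)|^\delta\lesssim\sum_{i\ge0}2^{-i}\Big(|\psi|^\delta+\sum_{j=1}^n|R_j\psi-c_j|^\delta\Big)_{Q_i}.$$
Let $c_{j,i}$ minimize $(|R_j\psi-c|^\delta)_{Q_i}$, and take $c_j=c_{j,0}$. Then $|c_{j,i+1}-c_{j,i}|\lesssim(R_j\psi)^{\#}_\delta(x)$, whence
$$(|R_j\psi-c_j|^\delta)_{Q_i}\lesssim(i+1)(R_j\psi)^{\#}_\delta(x)^\delta.$$
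The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pw}]
By Lemma \ref{up}, the left-hand inequality holds for any representation of $f$. For the other one we use three known facts. Below, $\mathcal G$ is a grand maximal operator of sufficiently high order and $\psi\in\mathcal D$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The local sharp maximal function $g=M^{\#}_{\la_n}f$ satisfies $Mg\lesssim f^{\#}$ and $\int_Q|f-f_Q|\lesssim\int_Qg$ for all cubes $Q$ \cite{JT}.
\item $\mathcal G\psi\lesssim M_\delta(\psi^+)$. This is the pointwise estimate behind the maximal characterizations of $H^p$; see \cite[Ch.~III, \S1]{St} or \cite[proof of Theorem 2.1.4]{G}.
\item There is an atomic decomposition $\psi=\sum_{k\in\mathbb Z}\sum_iA_{k,i}$, where $A_{k,i}$ is supported in a cube $Q_{k,i}$, $\int A_{k,i}=0$, $|A_{k,i}|\lesssim2^k$, and $\sum_i\chi_{Q_{k,i}}\lesssim\chi_{\{\mathcal G\psi>2^k\}}$; see \cite[Ch.~III, \S2 and Ch.~IV, \S2]{St}.
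\end{enumerate}
The series in (c) is dominated by $C\mathcal G\psi$, so it converges in $L^2$. As in \cite[Ch.~IV, \S2]{St}, but using (a), we get
$$\Big|\int f\psi\Big|\lesssim\sum_{k,i}2^k\int_{Q_{k,i}}|f-f_{Q_{k,i}}|\lesssim\int g\,\mathcal G\psi.$$
Take $w=f^{\#}$, so that $g\in C\cB_0$. By (b) and Lemmas \ref{dual} and \ref{sub},
\begin{equation}\label{hb}
\Big|\int f\psi\Big|\lesssim\|M_\delta(\psi^+)\|_{(0)}\lesssim\|\psi^+\|_{(0)}\lesssim\|\psi\|_{(0)}+\sum_{j=1}^n\|R_j\psi\|_{(1)}.
\end{equation}

The elements of $\cB_0$ and $\cB_1$ are dominated by $w$. Hence the first and last expressions in \eqref{hb} are continuous on $L^2$, and the inequality between them holds for all $\psi\in L^2$. By Fatou's lemma, $\cB_0$ and $\cB_1$ are closed in $L^2$; being convex and bounded, they are weakly compact. Thus
$$\cB=\cB_0+R_1\cB_1+\dots+R_n\cB_1$$
is convex and weakly compact. Its support function is the right-hand side of \eqref{hb}. By the Hahn-Banach theorem, $f\in C\cB$.
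\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
The first inequality implies the second by Lemma \ref{up}. Assume the second, and let $f\ge0$ be bounded and compactly supported. Then $m_{1/2}f\in L^2$ by \eqref{lev}. Write $m_{1/2}f=h_0+\sum R_jh_j$ as in Theorem \ref{pw}. By Lemma \ref{med},
$$\|Mf\|_Y\lesssim\|f^{\#}\|_X+\|h_0\|_X+\sum_{j=1}^n\|MM_\f h_j\|_X\lesssim\|f^{\#}\|_X.$$
Now apply Lemma \ref{trunc}.
\end{proof}

\section{Proof of Theorem \ref{mr}}
\begin{lemma}\label{gain}
Assume condition (ii) of Theorem \ref{mr}. There are $0<\tau<1$ and $C>0$ such that, for all $L\in\mathbb N$ and all bounded compactly supported $f$,
$$\sqrt L\,\|m_{1/2}f\|_X\le C\|M(m_\la f)\|_X,\qquad\la=\tau^L/2.$$
\end{lemma}

\begin{proof}
Let $\kappa$ be as in Lemma \ref{test}, and let $\tau\le3^{-n}$. For $k\in\mathbb Z$ and $0\le j\le L$ put
$$E_k=\{|f|>2^k\},\qquad U_{k,j}=\{M\chi_{E_k}>\tau^j/2\}.$$
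These sets $U_{k,j}$ are bounded and open, and they increase with $j$. Take a Whitney decomposition $\mathcal W_{k,j}$ of $U_{k,j}$ such that the cubes $\kappa P$, $P\in\mathcal W_{k,j}$, lie in $U_{k,j}$ and have bounded overlap, while $\kappa'P\not\subset U_{k,j}$. The overlap and $\kappa'>\kappa$ depend only on $n$ and $\kappa$.

Let $j\ge1$, $P\in\mathcal W_{k,j}$ and $R=\kappa'P$. Then $M\chi_{E_k}\le\tau^j/2$ at some point of $R$. Hence any cube $Q$ meeting $R$ with $|E_k\cap Q|>\tau^{j-1}|Q|/2$ is smaller than $R$, and so lies in $3R$. By the weak type of $M$,
$$|R\cap U_{k,j-1}|\le C_n\tau^{1-j}|E_k\cap3R|\le C_n'\tau|R|.$$
Fix $\tau$ so that the right-hand side is at most $|P|/2$. Let $b_{k,j,P}$ be given by Lemma \ref{test} with $Z=U_{k,j-1}$.

Consider a sum $h=\sum\pm2^kb_{k,j,P}$ over a finite set of triples with $1\le j\le L$. The sets $U_{k,j}\setminus U_{k,j-1}$ are disjoint for fixed $k$. So, with constants independent of $L$,
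$$\sum_{j=1}^L\sum_{P\in\mathcal W_{k,j}}\chi_{\kappa P\setminus U_{k,j-1}}\lesssim\chi_{U_{k,L}},\qquad\sum_k2^k\chi_{U_{k,L}}\le2m_\la f,$$
the latter by \eqref{lev}. Also $|\kappa P|\le2|\kappa P\setminus U_{k,j-1}|$. Therefore \eqref{car} holds with $Q_i=\kappa P$, $a_i=2^{k+1}$, $A\lesssim1$ and $g=Cm_\la f$. By Lemma \ref{sum} and (ii),
$$\|Th\|_X\lesssim\|M(m_\la f)\|_X$$
for every choice of signs. Let the signs be independent and random. Since $|Tb_{k,j,P}|\ge c$ on $P$, Khintchine's inequality and $\alpha$-convexity give
$$\Big\|\Big(\sum4^k\chi_P\Big)^{1/2}\Big\|_X\lesssim\big\|(\E|Th|^\alpha)^{1/\alpha}\big\|_X\lesssim\|M(m_\la f)\|_X.$$
By the Fatou property, the left-hand sum may be extended to all triples. It is then at least $L\sum_k4^k\chi_{U_{k,0}}\ge\frac L4(m_{1/2}f)^2$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr}]
By \eqref{cot}, $|Sf|+S^\star f\lesssim M(Sf)+Mf$, and $Sf\in L^2\subset S_0$. Hence (i) implies (iii) by Lemma \ref{up}. Clearly (iii) implies (ii).

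Assume (ii). By Lemma \ref{trunc}, we may take $f\ge0$ bounded, compactly supported and non-zero, with $\|f^{\#}\|_X<\infty$. Both $Mf$ and $f^{\#}$ are then comparable to $(1+|x|)^{-n}$, with constants depending on $f$. So $\|Mf\|_X<\infty$. By Lemmas \ref{med} and \ref{gain},
$$\|Mf\|_X\le C\big(\|m_{1/2}f\|_X+\|f^{\#}\|_X\big)\le\frac{C'}{\sqrt L}\|Mf\|_X+C_L\|f^{\#}\|_X,$$
where $C'$ does not depend on $L$. Taking $L$ large proves (i).
\end{proof}

\section{Proof of Theorem \ref{real}}
In this section $T$ is one of the operators $T_\Omega$, or a Calder\'on-Zygmund operator $T_0$ with kernel $|x-y|^{-n}\cos\log|x-y|$. Such an operator exists because the integrals of this kernel over annuli are uniformly bounded. It is non-degenerate, and we use it only to verify \eqref{FS}. We write $\bT f$ for either $|Tf|$ or $T^\star f$.

The space will be assembled from blocks indexed by $j\ge1$. Implicit constants never depend on $j$, and we usually omit $j$ from the notation.

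\subsection{The patterns}
Since $L^1(S^{n-1})$ is separable, the Hahn-Banach theorem shows that each of $W$ and $W^\star$ is the common kernel of a sequence of functionals $\Omega\mapsto\langle\Omega,\sigma\rangle=\int\Omega\sigma$ with $|\sigma|\le1$. Merge the two sequences into one sequence $\sigma_j$, repeating every term infinitely often. We say that $j$ is of the first type if $\sigma_j$ comes from $W$, and of the second type if it comes from $W^\star$.

Fix $j$ and let $r=\exp(-4^j)$. For the first type put $\beta\equiv1$, and for the second put $\beta(t)=\operatorname{sgn}(t-\sqrt{r/2})$. Define
$$\rho(y)=\Big(\frac12+\frac14\beta(|y|)\,\sigma(-y/|y|)\Big)\chi_{\{r<|y|<1/2\}}(y).$$
With $\Lambda=\frac14|\langle\Omega,\sigma\rangle|\log\frac1{2r}$, polar coordinates give
\begin{equation}\label{rho}
\begin{aligned}
&|T_\Omega\rho(0)|=T_\Omega^\star\rho(0)=\Lambda&&\text{for the first type},\\
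&T_\Omega\rho(0)=0,\quad T_\Omega^\star\rho(0)=\Lambda/2&&\text{for the second type}.
\end{aligned}
\end{equation}
Also $T_0^\star\rho(0)\lesssim1$, and this remains true, uniformly in $t$, for the rescaled kernels $|y|^{-n}\cos(\log|y|+t)$.

Next we replace $\rho$ by a set. Divide $Q_0=[-\frac12,\frac12)^n$ into cubes $J$ of side $3^{-a}\le r/(16\sqrt n)$, and let $F$ be the central one. Divide each $J$ into $3^{nb}$ equal cubes, called cells, where $3^{-b}\le r$. Select $\lceil3^{nb}\rho_J\rceil$ cells in $J$. Let $G$ be the union of the cubes $\frac13P$ over all selected cells $P$, and put $\ga=|G|$. Then
$$0\le(3^n\chi_G-\rho)_J\le r^n,\qquad c_n\le\ga\le3^{-n}.$$
The cubes $J$ with $\rho_J\neq0$ are at distance at least $r/2$ from $F$. We claim that
\begin{equation}\label{pat}
|3^nT_\e\chi_G(x)-T_\e\rho(0)|\lesssim1\qquad(x\in F,\ \e>0).
\end{equation}
Indeed, by Lemma \ref{avg}, replacing $3^n\chi_G-\rho$ by its averages over the cubes $J$ changes the value of $T_\e$ at $x$ by $O(1)$. These averages contribute $O(r^n\cdot r^{-n})$. Finally, $|T_\e\rho(x)-T_\e\rho(0)|\lesssim1$, because $|x|\le r/32$ and $\rho$ vanishes on $B(0,r)$. Only the bounds for the kernel were used, so \eqref{pat} is also uniform under rescaling of $T_0$.

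\subsection{The space}
Let $N=N_j$ be a large integer, to be fixed in Lemma \ref{main}. For a cube $Q$ put $G_Q=x_Q+\ell(Q)G$ and $F_Q=x_Q+\ell(Q)F$. Let $\cQ_0$ consist of the single cube $Q_0+3je_1$, the $j$th block. For $k<N$, let $\cQ_{k+1}$ consist of the cubes that make up the sets $G_Q$, $Q\in\cQ_k$. Put
$$G_k=\bigcup_{Q\in\cQ_k}Q\quad(k\le N),\qquad F_k=\bigcup_{Q\in\cQ_k}F_Q\quad(k<N),$$
and $G_k=\emptyset$ for $k>N$. Then $|G_k|=\ga^k$ for $k\le N$, while $|F_k|=|F|\ga^k$ and $F_k\subset G_k\setminus G_{k+1}$.

Define $v=\ga^{k(q-1)}$ on $G_k\setminus G_{k+1}$, $0\le k\le N$, and $v=1$ outside the blocks. Define $u$ by
$$\|g\|_{L^p(u)}^p=\sum_{j\ge1}\big(2^{-j}N_j^{1/q}[g]_j\big)^p,\qquad[g]_j^p=\frac1N\sum_{k<N}\frac1{|F_k|}\int_{F_k}|\ga^kg|^p.$$
Let $\|g\|_X=\|g\|_{L^p(u)}+\|g\|_{L^q(v)}$. Since $[1]^p\le2/N$, we have $\int u\lesssim1$. Also $v\le1$, and $1/v$ is locally bounded. Hence $X$ is a BFS containing $(1+|x|^n)^{-1}$.

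If $0\le k<N$ and a cube $R$ is not contained in $G_k$, then
\begin{equation}\label{geo}
|R\cap G_{k+1}|\le|R|/2,\qquad|R\cap G_N|\le3^n\ga^{N-k-1}|R|.
\end{equation}
To see this, suppose that $R$ meets some $P\in\cQ_{k+1}$. The triples of the cubes of $\cQ_{k+1}$ belong to one grid and lie in $G_k$, so $R\not\subset3P$. On some axis, therefore, the projection of $R$ meets the middle third of a grid interval without being contained in that interval. At most half of such a projection is covered by middle thirds, which proves the first bound. Moreover $\ell(R)\ge\ell(P)$, so the cubes of $\cQ_{k+1}$ meeting $R$ lie in $3R$. This proves the second.

We deduce that $\sup_Rv\lesssim v_R$ for every cube $R$. If $R$ lies in a block, let $k$ be the largest index with $R\subset G_k$. Then $v\le\ga^{k(q-1)}$ on $R$, and $v\ge\ga^{(k+1)(q-1)}$ on $R\setminus G_{k+2}$, which is at least half of $R$. If $R$ lies in no block, then $v=1$ on at least half of $R$. This follows from \eqref{geo} when $R$ meets only one block, and from the spacing of the blocks otherwise. Thus $v\in A_\infty$, and the Coifman-Fefferman theorem \cite{CF} gives
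\begin{equation}\label{cfv}
\|\bT f\|_{L^q(v)}\lesssim\|Mf\|_{L^q(v)}.
\end{equation}

Our test function will be $\mu=\ga^{-N}\chi_{G_N}$. By \eqref{geo}, $M\mu\lesssim\ga^{-k}$ on $G_k\setminus G_{k+1}$, and $M\mu(x)\lesssim(1+|x-3je_1|)^{-n}$ off $G_0$. Hence
\begin{equation}\label{mu}
[M\mu]_j\lesssim1,\qquad\|M\mu\|_X\lesssim N_j^{1/q}.
\end{equation}

\subsection{The main estimate}
For $Q\in\cQ_k$, $k<N$, define
$$\Pi f=|f_{G_Q}|\,\bT\chi_{G_Q}\quad\text{on }F_Q.$$

\begin{lemma}\label{main}
If $N$ is large enough, depending only on $p,q$ and $|F|$, then for all bounded compactly supported $f$,
$$[\bT f-\Pi f]\lesssim[Mf]+D,\qquad D=N^{-1/q}\|Mf\|_{L^q(v)}.$$
\end{lemma}

\begin{proof}
For $Q\in\cQ_k$, $k\le N$, at least half of $\frac13Q$ lies in $G_k\setminus G_{k+1}$. Therefore, for every function $\Phi\ge0$,
\begin{equation}\label{anc}
\sum_{k\le N}\sum_{Q\in\cQ_k}\ga^{-k}|Q|\Big(\ga^k\inf_{\frac13Q}\Phi\Big)^q\lesssim\|\Phi\|_{L^q(v)}^q.
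\end{equation}
Note that $\sum_{Q\in\cQ_k}\ga^{-k}|Q|=1$.

Let $Q\in\cQ_k$, $k<N$, and let $P$ run over the cubes of $\cQ_{k+1}$ in $Q$. Write
$$f=f_{G_Q}\chi_{G_Q}+f\chi_{\R^n\setminus Q}+\sum_P(f-f_P)\chi_P+e_Q,$$
where
$$e_Q=f\chi_{Q\setminus G_Q}+\sum_P(f_P-f_{G_Q})\chi_P.$$
Since $F_Q\subset\frac13Q$, estimate \eqref{far} and Lemma \ref{avg} show that on $F_Q$
$$|\bT f-\Pi f|\lesssim\inf_{\frac13Q}(T^\star f+Mf)+Mf+\bT e_Q.$$
By H\"older's inequality, \eqref{anc} and \eqref{cfv}, the first term contributes $\lesssim D$ to $[\bT f-\Pi f]$.

To treat the last term, put $e_k=\sum_{Q\in\cQ_k}e_Q$ and
$$\mathcal E_s=\Big(\frac1N\sum_{k<N}\frac1{|G_k|}\int_{G_k}|\ga^ke_k|^s\Big)^{1/s}.$$
Take $s=(p+q)/2$. By H\"older's inequality and the $L^s$ boundedness of $\bT$, the last term contributes $\lesssim|F|^{-1/s}\mathcal E_s$. We will show that
\begin{equation}\label{err}
\mathcal E_q\lesssim D,\qquad\mathcal E_1\lesssim N^{-\frac{q-1}{2q}}D.
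\end{equation}
Since $1<s<q$, H\"older's inequality then gives $\mathcal E_s\lesssim N^{-\theta}D$ with $\theta=\theta(p,q)>0$. So it suffices to take $N^\theta\ge|F|^{-1/s}$.

The first bound in \eqref{err} follows from $|f|\le Mf$ on $G_k\setminus G_{k+1}$, from
$$\sum_P|P||f_P-f_{G_Q}|^q\le2^q\sum_P|P||f_P|^q,$$
and from \eqref{anc} with $\Phi=Mf$.

For the second bound we may assume that $f\ge0$ and $D>0$, since $e_k$ is linear in $f$. Consider the probability measure $\mu\,dx$, with the filtration generated by the families $\cQ_k$. A cube $Q\in\cQ_k$ has probability $\ga^{-k}|Q|$. Put $\xi_k=\ga^kf_Q$ on $Q\in\cQ_k$. The conditional expectation of $\xi_{k+1}$ on $Q$ is
$$\xi_k'=\ga^{k+1}f_{G_Q}=\frac{\ga^k}{|Q|}\int_{G_Q}f\le\xi_k.$$
Thus $\xi_k$ is a non-negative supermartingale, and
$$\int|e_k|=\E(\xi_k-\xi_k')+\E|\xi_{k+1}-\xi_k'|\le3\,\E|\xi_{k+1}-\xi_k|.$$
By \eqref{anc}, $\frac1N\sum_{k\le N}\E\xi_k^q\lesssim D^q$.

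For $t>0$, the sequence $\zeta_k=(t-\xi_k)_+$ is a submartingale with values in $[0,t]$. Hence
$$\sum_{k<N}\E(\zeta_{k+1}-\zeta_k)^2\le\sum_{k<N}\big(\E\zeta_{k+1}^2-\E\zeta_k^2\big)\le t^2.$$
Since $\xi_k=t-\zeta_k+(\xi_k-t)_+$ and $(\xi_k-t)_+\le t^{1-q}\xi_k^q$, we conclude that
$$\mathcal E_1=\frac1N\sum_{k<N}\int|e_k|\lesssim tN^{-1/2}+t^{1-q}D^q.$$
The choice $t=DN^{1/(2q)}$ proves \eqref{err}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Choose every $N_j$ as in Lemma \ref{main}; this choice does not depend on the operator.

Suppose that $\bT$ is $|T_\Omega\,\cdot\,|$ with $\Omega\in W$, or $T_\Omega^\star$ with $\Omega\in W^\star$, or $|T_0\,\cdot\,|$. Then $\bT\rho(0)\lesssim1$ for all $j$. By \eqref{pat} and rescaling, $\bT\chi_{G_Q}\lesssim1$ on $F_Q$. Since $|f_{G_Q}|\le\ga^{-1}|f|_Q$, we get $\Pi f\lesssim Mf$, and Lemma \ref{main} gives
$$2^{-j}N_j^{1/q}[\bT f]_j\lesssim2^{-j}N_j^{1/q}[Mf]_j+2^{-j}\|Mf\|_{L^q(v)}.$$
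Taking the $\ell^p$ norm in $j$ and adding \eqref{cfv}, we obtain $\|\bT f\|_X\lesssim\|Mf\|_X$ for bounded compactly supported $f$. Truncation and the Fatou property extend this to $f\in L^2$. In particular, $T_0$ satisfies \eqref{CF}, so \eqref{FS} holds on $X$ by Theorem \ref{mr}.

Suppose now that $\bT$ is $|T_\Omega\,\cdot\,|$ with $\Omega\notin W$, or $T_\Omega^\star$ with $\Omega\notin W^\star$. By \eqref{rho} and \eqref{pat}, there is $c>0$ such that, for infinitely many $j$, we have $\bT\chi_{G_Q}\ge c4^j$ on all the sets $F_Q$ of the $j$th block. Since $\mu_{G_Q}=\ga^{-k-1}$ for $Q\in\cQ_k$, it follows that $[\Pi\mu]_j\ge c4^j$. By Lemma \ref{main} and \eqref{mu},
$$\|\bT\mu\|_X\ge2^{-j}N_j^{1/q}(c4^j-C),\qquad\text{while}\quad\|M\mu\|_X\lesssim N_j^{1/q}.$$
Thus \eqref{CF} fails, even on characteristic functions.
\end{proof}

\begin{remark}
On $L^p(w)$, inequality \eqref{CF} is proved in \cite{LO} through the corresponding bound for sparse operators. That bound fails on $X$, even when $W^\star=L^1_0$, so that \eqref{CF} holds for every $T^\star_\Omega$. Indeed, let $\mathcal S$ consist of the cubes $3^{-i}Q$ with $Q\in\cQ_k$, $k<N$, and $8r\le3^{-i}\le1$. The sets $3^{-i}Q\setminus(3^{-i-1}Q\cup G_Q)$ are disjoint, so $\mathcal S$ is $\frac13$-sparse. Since $\mu_{3^{-i}Q}\gtrsim\ga^{-k}$, we have $\sum_{R\in\mathcal S}\mu_R\chi_R\gtrsim4^j\ga^{-k}$ on $F_k$. By \eqref{mu}, the norm of this sum in $X$ is $\gtrsim2^j\|M\mu\|_X$.
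\end{remark}

\begin{thebibliography}{99}

\bibitem{CF} R.R. Coifman and C. Fefferman, {\it Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. {\bf 51} (1974), 241--250.

\bibitem{CLR} J.M. Conde Alonso, E. Lorist and G. Rey, {\it Cancellative sparse domination}, arXiv:2603.08446.

\bibitem{FS} C. Fefferman and E.M. Stein, {\it $H^p$ spaces of several variables}, Acta Math. {\bf 129} (1972), 137--193.

\bibitem{G} L. Grafakos, {\it Modern Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{H} T.P. Hyt\"onen, {\it The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator}, J. Math. Pures Appl. {\bf 156} (2021), 351--391.

\bibitem{JT} B. Jawerth and A. Torchinsky, {\it Local sharp maximal functions}, J. Approx. Theory {\bf 43} (1985), 231--270.

\bibitem{L2} A.K. Lerner, {\it Some remarks on the Fefferman-Stein inequality}, J. Anal. Math. {\bf 112} (2010), 329--349.

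\bibitem{L} A.K. Lerner, {\it A note on the Coifman-Fefferman and Fefferman-Stein inequalities}, Ark. Mat. {\bf 58} (2020), 357--367; arXiv:1912.11824.

\bibitem{LN} A.K. Lerner and F. Nazarov, {\it Intuitive dyadic calculus: the basics}, Expo. Math. {\bf 37} (2019), 225--265.

\bibitem{LO} A.K. Lerner and S. Ombrosi, {\it The $C_p$ conjecture of Muckenhoupt}, arXiv:2610.34099.

\bibitem{RT} M.C. Reguera and C. Thiele, {\it The Hilbert transform does not map $L^1(Mw)$ to $L^{1,\infty}(w)$}, Math. Res. Lett. {\bf 19} (2012), 1--7.

\bibitem{R} D.V. Rutsky, {\it $A_1$-regularity and boundedness of Riesz transforms in Banach lattices of measurable functions}, J. Math. Sci. (N.Y.) {\bf 229} (2018), 561--567.

\bibitem{S} E.T. Sawyer, {\it Norm inequalities relating singular integrals and the maximal function}, Studia Math. {\bf 75} (1983), 253--263.

\bibitem{St} E.M. Stein, {\it Harmonic Analysis}, Princeton Univ. Press, 1993.

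\bibitem{SW} E.M. Stein and G. Weiss, {\it On the theory of harmonic functions of several variables. I}, Acta Math. {\bf 103} (1960), 25--62.

\bibitem{U} A. Uchiyama, {\it A constructive proof of the Fefferman-Stein decomposition of $BMO(\R^n)$}, Acta Math. {\bf 148} (1982), 215--241.

\bibitem{Y} K. Yabuta, {\it Sharp maximal function and $C_p$ condition}, Arch. Math. {\bf 55} (1990), 151--155.

\end{thebibliography}

\end{document}
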